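\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Syz}{Syz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the syzygy criterion for quasi-homogeneity]
{A short proof of the syzygy criterion for quasi-homogeneous singularities of projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrade, Beorchia, Dimca and Mir\'o-Roig showed that a singular point of a projective hypersurface with isolated singularities is quasi-homogeneous exactly when some Jacobian syzygy is non-zero there. We prove both implications at once, in a few lines. Apart from K.~Saito's classical criterion, on which the earlier proofs also rest, we need only the Euler relation and the fact that finitely many fractions have a common denominator.
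\end{abstract}

\maketitle

\section{Introduction}

This note concerns the way in which the Jacobian syzygies of a hypersurface $V=V(f)\subset\PP^n$ detect its quasi-homogeneous singular points. Our aim is an elementary proof of the following result.

\begin{theorem}\label{thm: intro}
Let $p$ be an isolated singular point of $V=V(f)\subset\PP^n$. The singularity $(V,p)$ is quasi-homogeneous if and only if $f$ has a Jacobian syzygy $(A_0,\dots,A_n)$ with $A_k(p)\ne0$ for some $k$.

In terms of a first syzygy matrix $M_f$ of the Jacobian ideal, this condition reads $\rank M_f(p)\ge1$.
\end{theorem}

For hypersurfaces all of whose singularities are isolated, this is the main theorem of Andrade, Beorchia, Dimca and Mir\'o-Roig \cite[Theorem 1.1]{ABDM}. The case of free and nearly free plane curves had been settled in \cite{ABMR}.

The idea of our proof is that a syzygy with $A_0(p)\neq0$ is nothing but an expression
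\[
\partial_0f=-\frac{A_1}{A_0}\,\partial_1f-\dots-\frac{A_n}{A_0}\,\partial_nf
\]
with coefficients in the local ring of $\PP^n$ at $p$. The Euler relation allows us to replace the left-hand side by $f/x_0$, and what results is K.~Saito's condition for quasi-homogeneity \cite{S}.

We know of three earlier proofs valid in every dimension. Each of them uses Saito's criterion together with further tools.

The proof in \cite[Section 3]{ABDM} produces the syzygy by a global construction. A hyperplane transversal to $V$ is chosen, so that $\partial_1f,\dots,\partial_nf$ define a zero-dimensional complete intersection. Then $\partial_0f$ is multiplied by a form vanishing to high order at the other points of this scheme, and one uses that the ideal of a complete intersection is saturated. The converse is proved separately, in two cases. For plane curves, \cite[Section 4]{ABDM} gives a second proof by means of the polar map.

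Liao and Zhang \cite[Corollary 1.4]{LZ} deduce the theorem from a rank criterion for strong Euler homogeneity due to del Valle Rodr\'iguez \cite{dV}. They compare $M_f$ with a matrix of generators of the sheaf of logarithmic vector fields, and then use the logarithmic stratification of $V$. They already require only the point $p$ to be an isolated singularity.

Hassanzadeh, Nasrollah Nejad and Simis \cite[Theorem 2.5]{HNS} prove a local version, for the syzygies of the Tjurina ideal of a power series. Their argument uses Fitting ideals, the integral dependence of a series on its Jacobian ideal, and Hilbert--Samuel multiplicities.

None of these further tools is needed to deduce Theorem \ref{thm: intro} from Saito's criterion. The closest earlier argument is that of \cite{ABDM}. The passage from a syzygy to Saito's condition given below is in substance theirs, with the change of coordinates made in advance. The use of the Euler relation and of a general first component of a syzygy goes back to Dimca and Sticlaru \cite{DS}. Our contribution is the observation that every step of this passage is reversible, so that the global construction can be dropped altogether.

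The note is organized as follows. Section 2 sets up the notation and states Saito's criterion. Section 3 contains the proof of Theorem \ref{thm: intro}, followed by a numerical refinement and examples. In Section 4 we add a short proof of Saito's criterion from textbook facts; the earlier proofs quote this result, and a reader willing to do the same may skip that section. Section 5 contains some closing remarks.

\section{Notation and background}

Throughout, $R=\CC[x_0,\dots,x_n]$, $f\in R$ is a form of degree $d\geq 1$, and $V=V(f)\subset\PP^n$. We write $\partial_jf=\partial f/\partial x_j$ and $J_f=(\partial_0f,\dots,\partial_nf)$.

\subsection{Jacobian syzygies}
A \emph{Jacobian syzygy} of $f$, or simply a syzygy, is a tuple $\rho=(A_0,\dots,A_n)$ of forms of the same degree with $\sum A_j\,\partial_jf=0$. Equivalently, it is a homogeneous polynomial vector field $D_\rho=\sum A_j\partial_j$ on $\CC^{n+1}$ that kills $f$, and its entries are $A_j=D_\rho(x_j)$. In particular, the existence of a syzygy that is non-zero at a given point of $\PP^n$ does not depend on the linear coordinates.

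Let $M_f$ be a matrix whose columns $(A^i_0,\dots,A^i_n)$, for $1\le i\le m$, are minimal homogeneous generators of the module $\Syz(J_f)\subset R^{n+1}$ of all relations among the $\partial_jf$. When $V$ is not a cone, as is assumed in \cite{ABDM}, this is a first syzygy matrix in a minimal free resolution of $J_f$.

\subsection{Quasi-homogeneous singularities}
The local ring $\sO_p$ of $\PP^n$ at $p$ consists of the fractions $A/B$, where $A$ and $B$ are forms of the same degree and $B(p)\ne0$. If $x_0(p)\ne0$, we put
\[
y_j=\frac{x_j}{x_0},\qquad g=\frac{f}{x_0^{d}},\qquad g_j=\frac{\partial_jf}{x_0^{d-1}}\quad(0\le j\le n).
\]
Thus $g=f(1,y_1,\dots,y_n)$ is an affine equation of $V$, and $g_j=\partial g/\partial y_j$ for $j\ge1$. We set $J_g=(g_1,\dots,g_n)\subset\sO_p$.

If $p$ is an isolated singular point of $V$, then it is an isolated critical point of $g$, and the Milnor and Tjurina numbers
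\[
\mu_p(V)=\dim\sO_p/J_g,\qquad \tau_p(V)=\dim\sO_p/(J_g+(g))
\]
are finite, see \cite[Chapter I, Lemma 2.3]{GLS}.

\begin{definition}
A polynomial $h(z_1,\dots,z_n)$ is \emph{weighted homogeneous} if there are positive rational numbers $w_1,\dots,w_n$ such that $\sum\alpha_iw_i=1$ for each monomial $z^\alpha$ occurring in $h$. A hypersurface germ is \emph{quasi-homogeneous} if it is defined by such a polynomial in suitable holomorphic coordinates.
\end{definition}

\begin{theorem}[K.~Saito \cite{S}]\label{thm: Saito}
Let $g\in\CC\{y_1,\dots,y_n\}$ vanish at the origin and have an isolated critical point there. The germ $g=0$ is quasi-homogeneous if and only if $g$ lies in the ideal of $\CC\{y_1,\dots,y_n\}$ generated by its partial derivatives.
\end{theorem}

For a polynomial $g$ it makes no difference whether this membership is tested in the ring of convergent series at $p$ or in $(\sO_p,\fm)$. Indeed, if $g=\sum_{j\ge 1} a_jg_j$ with convergent $a_j$, then truncating the $a_j$ gives $g\in J_g+\fm^k$ for all $k$, and so $g\in J_g$ by Krull's intersection theorem.

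\section{Main result and some consequences}

\begin{theorem}\label{thm: main}
An isolated singular point $p$ of $V=V(f)\subset\PP^n$ is quasi-homogeneous if and only if some Jacobian syzygy of $f$ is non-zero at $p$.
\end{theorem}

\begin{proof}
Let $v\in\CC^{n+1}$ represent $p$. Choose the coordinate $x_0$ to be a linear form that is non-zero on $v$. If there are syzygies that are non-zero at $p$, pick one, say $\rho$, and take $x_0$ to be non-zero on the vector $\rho(v)$ as well. This is possible because two hyperplanes do not cover the space of linear forms. In these coordinates, some syzygy is non-zero at $p$ if and only if some syzygy has $A_0(p)\ne0$. Now
\[
\begin{aligned}
\text{some syzygy has }A_0(p)\ne0
&\iff g_0\in J_g\\
&\iff g\in J_g\\
&\iff (V,p)\text{ is quasi-homogeneous.}
\end{aligned}
\]
The first equivalence holds because, for forms $A_0,\dots,A_n$ of the same degree with $A_0(p)\neq0$, the equation $\sum A_j\,\partial_jf=0$ is the same as
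\[
g_0=-\frac{A_1}{A_0}\,g_1-\dots-\frac{A_n}{A_0}\,g_n,
\]
and any $n$ elements of $\sO_p$ can be written as $-A_1/A_0,\dots,-A_n/A_0$ by taking a common denominator. The second follows from the Euler relation, which after division by $x_0^d$ reads
\begin{equation}\label{eq: Euler}
d\cdot g=g_0+y_1g_1+\dots+y_ng_n.
\end{equation}
The third is Theorem \ref{thm: Saito}.
\end{proof}

Since the columns of $M_f$ generate $\Syz(J_f)$, all syzygies vanish at $p$ exactly when $M_f(p)=0$. This gives the remaining part of Theorem \ref{thm: intro}.

\begin{corollary}
An isolated singular point $p$ of $V$ is quasi-homogeneous if and only if $\rank M_f(p)\ge1$.
\end{corollary}

The same argument shows that a single row of $M_f$ measures how far $p$ is from being quasi-homogeneous.

\begin{proposition}\label{prop: length}
Let $p$ be an isolated singular point of $V$ with $x_0(p)\ne0$. Let $\fa\subset\sO_p$ be the ideal generated by the entries $A^i_0(1,y_1,\dots,y_n)$ of the first row of $M_f$. Then $\fa=(J_g:g)$ and
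\[
\dim\sO_p/\fa=\mu_p(V)-\tau_p(V).
\]
\end{proposition}

\begin{proof}
Setting $x_0=1$ in a syzygy shows that $\fa\subset(J_g:g_0)$. Conversely, suppose that $u_0g_0+\dots+u_ng_n=0$ in $\sO_p$, and write $u_j=A_j/B$ with a common denominator. Then $(A_0,\dots,A_n)$ is a syzygy, so $A_0\in(A_0^1,\dots,A_0^m)$ and $u_0\in\fa$. Hence $\fa=(J_g:g_0)$, which equals $(J_g:g)$ by \eqref{eq: Euler}. Finally, multiplication by $g$ gives the standard isomorphism $\sO_p/(J_g:g)\cong(J_g+(g))/J_g$.
\end{proof}

\begin{example}
(1) Let $f=x_0x_1x_2+x_1^3+x_2^3$, which has a node at $p=(1:0:0)$. Here $g_0=y_1y_2$, $g_1=y_2+3y_1^2$ and $g_2=y_1+3y_2^2$, and in $\sO_p$ we have
\[
g_0=\frac{-3y_2^2\,g_1+y_2\,g_2}{1-9y_1y_2}.
\]
This is the syzygy $(x_0^2-9x_1x_2,\ 3x_2^2,\ -x_0x_2)$, which is non-zero at $p$. The denominator automatically vanishes at the three other critical points of $g$, so it does the work of the auxiliary form constructed in \cite{ABDM}.

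(2) Let $f=x_1^6+x_0^2x_1^2x_2^2+x_2^6$ and $p=(1:0:0)$. The matrix $M_f$ is computed in \cite[Section 4]{ABDM}. Its first row vanishes at $p$ and contains the entries $x_0^4x_1-9x_1^3x_2^2$ and $x_0^4x_2-9x_1^2x_2^3$. Thus $\fa=\fm$, and $\mu_p(V)-\tau_p(V)=1$.
\end{example}

\section{A proof of Saito's criterion}

We include this section so that no substantial step is left inside a citation. We claim no novelty for it. The plan, which is to decompose a vector field into generalized eigenspaces and then to bound the weights, is Saito's \cite{S}.

Here $\fm$ is the maximal ideal of $\CC\{y\}=\CC\{y_1,\dots,y_n\}$ and $J_g\subset\CC\{y\}$ is generated by the partial derivatives of $g$. We use two textbook facts about a germ $g\in\fm^2$ with an isolated critical point and Milnor number $\mu$, see \cite[Chapter I, Theorem 2.47 and Corollary 2.24]{GLS}.
\begin{itemize}
\item \emph{Splitting lemma.} In suitable coordinates $g=g'(y_1,\dots,y_r)+y_{r+1}^2+\dots+y_n^2$, with $g'\in\fm^3$.
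\item \emph{Finite determinacy.} Every germ congruent to $g$ modulo $\fm^{\mu+2}$ is obtained from $g$ by a holomorphic change of coordinates.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm: Saito}]
Suppose that $g=uh$, where $u$ is a unit and $h$ is weighted homogeneous in the coordinates $z_i$. The field $E=\sum w_iz_i\,\partial/\partial z_i$ satisfies $E(g)=(u+E(u))h$. Since $u+E(u)$ is a unit, $g\in J_g$.

Conversely, suppose that $g\in J_g$. In the splitting lemma, $g'$ has an isolated critical point, and setting $y_{r+1}=\dots=y_n=0$ gives $g'\in J_{g'}$. As the variables $y_{r+1},\dots,y_n$ can be given weight $1/2$, we may assume that $g\in\fm^3$ and $n\ge1$.

Let $\theta$ be a holomorphic vector field with $\theta(g)=g$. It vanishes at the origin. Otherwise $\theta=\partial/\partial y_1$ in suitable coordinates, so $g=e^{y_1}g(0,y_2,\dots,y_n)$ would be critical along the whole $y_1$-axis. Therefore $\theta$ acts on the finite-dimensional algebra $Q=\CC\{y\}/\fm^{\mu+2}$ and preserves its maximal ideal. By the Leibniz rule, the generalized eigenspaces of $\theta$ satisfy $Q_\lambda Q_{\lambda'}\subset Q_{\lambda+\lambda'}$.

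The maximal ideal of $Q$ is spanned by generalized eigenvectors, so we can choose coordinates $z_1,\dots,z_n\in\fm$ with the class of $z_i$ in some $Q_{\lambda_i}$. Let $h$ be the Taylor polynomial of degree $\mu+1$ of $g$ in these coordinates. The monomials of degree at most $\mu+1$ form a basis of $Q$, and the class of $g$ lies in $Q_1$. Hence $\sum\alpha_i\lambda_i=1$ for every monomial $z^\alpha$ of $h$. These linear equations in $\lambda_1,\dots,\lambda_n$ have integer coefficients, so they also have a rational solution $w_1,\dots,w_n$. By finite determinacy, $h$ is obtained from $g$ by a change of coordinates. It remains to show that the $w_i$ are positive.

Since $h$ has an isolated critical point, for each $i$ some $\partial h/\partial z_j$ is not identically zero on the $z_i$-axis. So $h$ contains a monomial $z_i^az_j$, possibly with $j=i$, and $a\ge2$ because $h\in\fm^3$. This gives $w_j=1-aw_i$. Let $s$ be the smallest weight and $t$ the largest, and suppose that $s\le0$. Taking $w_i=s$ gives $t\ge1-2s>0$. Taking $w_i=t$ then gives $s\le1-2t\le4s-1$. Hence $s\ge1/3$, a contradiction.
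\end{proof}

\section{Final comments}

In the proof of Theorem \ref{thm: main}, the hypothesis that $p$ is an isolated singular point enters only through Saito's criterion. For any form $f$ and any point $p$, the first two equivalences show that some syzygy is non-zero at $p$ if and only if $g=f/\ell^d$ lies in its own Jacobian ideal at $p$ for some linear form $\ell$ with $\ell(p)\ne0$.

The freedom to choose $\ell$ is what makes the projective statement easy. For a fixed local equation $g$, one has to deal with relations among $g,g_1,\dots,g_n$ that have a unit coefficient on some $g_j$ but not on $g$. This is where \cite{HNS} uses integral dependence and \cite{LZ} uses the logarithmic stratification. In return, those methods give results that we do not recover here: the first applies to arbitrary formal power series with an isolated singularity, and the second characterizes strong Euler homogeneity at non-isolated singular points.

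\end{document}
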